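\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{A tight bound for disjoint compatible bichromatic matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ red and $n$ blue points in general position, together with a plane perfect matching $M$ in which every edge joins the two colors.
We look for a second plane red--blue matching, as large as possible, that neither uses nor crosses an edge of~$M$.

At EuroCG 2012, Aichholzer, Hurtado, and Vogtenhuber showed that $\lfloor n/2\rfloor$ edges can always be found and that more than $3n/4$ cannot be guaranteed.
The right constant was left open.
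We prove that it is $1/2$: for every $n\ge 6$ there is a matching $M$ that allows at most $\lceil n/2\rceil$ edges.
This gives the exact answer for all even $n\geq 6$, and the answer up to one edge for odd~$n$.
\end{abstract}

\section{Introduction}

A \emph{geometric graph} has points of the plane as vertices and straight-line segments as edges.
It is \emph{plane} if its edges meet only in common endpoints.
Two plane geometric graphs on the same vertex set are \emph{compatible} if their union is plane, and \emph{disjoint} if no edge belongs to both.
By a \emph{matching} we always mean a plane geometric graph of maximum degree at most one, and we call it \emph{perfect} if no vertex is isolated.
The vertex set of a matching is assumed to be in general position, meaning that no three of its points are collinear.

For uncolored points, disjoint compatible matchings are well understood.
Aichholzer et al.~\cite{compatible} conjectured that a perfect matching with an even number $n$ of edges always has a disjoint compatible perfect matching.
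They proved that about $4n/5$ edges can be obtained, and they constructed counterexamples for odd~$n$.
The conjecture was confirmed by Ishaque et al.~\cite{ishaque}.
Both papers cut the space around the matching into convex faces and distribute the points among these faces.

From now on, $P=B\cup R$ consists of a set $B$ of $n$ blue points and a set $R$ of $n$ red points; see~\cite{survey} for a survey of problems on such sets.
A geometric graph on $P$ is \emph{bichromatic} if each of its edges has one endpoint of each color.
As in~\cite{aloupis}, a bichromatic perfect matching is called a \emph{$BR$-matching}.
Hurtado et al.~\cite{hurtado} showed that a $BR$-matching can be completed to a bichromatic plane spanning tree, and Hoffmann and T\'oth~\cite{hoffmann} showed that maximum degree three suffices for this.

Another line of work asks how to get from one $BR$-matching to another when consecutive matchings have to be compatible.
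Aloupis et al.~\cite{aloupis} proved that this is always possible, and Aichholzer, Barba, Hackl, Pilz, and Vogtenhuber~\cite{linear} bounded the number of steps by~$2n$.
The latter proof gives different colors to the two sides of each edge, and carries these colors over to a convex decomposition.
Every point then turns out to be a \emph{switch-vertex}, a place where the boundary changes color, of exactly one face, and the switch-vertices of each face can be matched among themselves.
The resulting $BR$-matching is compatible with the given one, but the two may have many edges in common.

Our subject is what happens if common edges are forbidden.
For a $BR$-matching $M$, let $\mu(M)$ be the largest number of edges in a bichromatic matching on $P$ that is disjoint from and compatible with~$M$.
Let $g(n)$ be the minimum of $\mu(M)$ over all $BR$-matchings with $n$ edges.
Aichholzer, Hurtado, and Vogtenhuber~\cite{ahv} proved that
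\begin{equation}\label{eq:lower}
g(n)\ \ge\ \left\lceil \frac{n-1}{2}\right\rceil=\left\lfloor \frac n2\right\rfloor ,
\end{equation}
and they gave $BR$-matchings with $\mu(M)\le 3n/4$.
The gap between these bounds is recalled in~\cite{aloupis,linear}, and we know of no later improvement on either side.

We show that the lower bound is the right one.
For this we use the colored decomposition of~\cite{linear} in the reverse direction.
We first determine which of its faces prevent a point from getting a new partner.
We then build a decomposition that is as rich in such faces as possible, and read the matching off from it.
The coloring of the sides of an edge is due to~\cite{aloupis,linear}.
The idea of recovering a matching from a convex decomposition by opening small gaps appears in the odd counterexamples of~\cite{compatible}.

\section{The main result}

Our upper bound has a simple cause: half of the red points have no admissible partner at all.
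Two segments \emph{cross} if they are not parallel and their relative interiors intersect.
Let $M$ be a $BR$-matching and let $rb$ be one of its edges, with $r$ red.
We call $r$ \emph{blind} if, for every blue point $x\neq b$, the segment $rx$ crosses an edge of~$M$.

The following lemma is the core of the paper.
Its proof is completed in Section~\ref{sec:gaps}, after the necessary structure has been developed.

\begin{lemma}\label{lem:main}
For every $n\ge 6$ there is a $BR$-matching with $n$ edges in which at least $\lfloor n/2\rfloor$ red points are blind.
\end{lemma}

\begin{theorem}\label{thm:main}
For every $n\ge 6$ we have $\lfloor n/2\rfloor\le g(n)\le\lceil n/2\rceil$.
\end{theorem}
\begin{proof}
The first inequality is~\eqref{eq:lower}.
For the second, let $M$ be the $BR$-matching of Lemma~\ref{lem:main}, and let $M'$ be a bichromatic matching that is disjoint from and compatible with~$M$.
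A bichromatic segment at a blind point either belongs to $M$ or crosses an edge of~$M$, so it is not in~$M'$.
Thus $M'$ covers at most $n-\lfloor n/2\rfloor=\lceil n/2\rceil$ red points, and each of its edges covers one.
\end{proof}

\begin{corollary}\label{cor:even}
For every even $n\ge 6$ we have $g(n)=n/2$. In particular, $g(n)/n$ tends to $1/2$.
\end{corollary}

The proof does not use that $M'$ is plane, so the upper bound remains true if the new edges may cross each other.
For odd $n$ we do not decide between $(n-1)/2$ and $(n+1)/2$.
Lemma~\ref{lem:short} below gives a necessary condition for a matching to attain the smaller value.

\section{Proof of Lemma~\ref{lem:main}}

Following~\cite{aloupis,linear}, we view each edge as two oppositely directed \emph{half-edges}, each of which is seen from its left side only.
The boundary of a bounded face is then a counterclockwise cycle of half-edges.
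A half-edge of a $BR$-matching gets the color of the endpoint towards which it points.
When an edge is subdivided, its pieces keep these colors.

Sections~\ref{sec:switch} and~\ref{sec:short} derive the shape that an example must have.
Section~\ref{sec:pinwheel} builds a decomposition of this shape, and Section~\ref{sec:gaps} turns it into a matching.

\subsection{Colored extensions}\label{sec:switch}

Let $M$ be a $BR$-matching.
Enclose it in the interior of a rectangle $\Gamma$, and give all half-edges of $\Gamma$ the same color.
Now take the points of $P$ in any order.
At each point, prolong its edge of $M$ by a \emph{ray} that stops as soon as it meets $M$, $\Gamma$, or an earlier ray.
Both half-edges of the ray receive the color of the half-edge that is hit.
We call the result a \emph{colored extension} of~$M$, and consider only its faces inside~$\Gamma$.
No angle of a face exceeds $\pi$, so the faces are convex polygons.

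A vertex is a \emph{switch-vertex} of a face if the two half-edges of that face which meet at the vertex differ in color.
The next lemma is from~\cite{linear}, where the decomposition has additional edges along a ham-sandwich cut.
We include the argument for our simpler setting.

\begin{lemma}[\cite{linear}]\label{lem:switch}
In a colored extension, each point of $P$ lies on exactly two faces and is a switch-vertex of exactly one of them.
There are no other switch-vertices.
Along the boundary of a face, the switch-vertices alternate in color.
\end{lemma}
\begin{proof}
At a point not in $P$, the two half-edges that bound any angle have the same color.
This holds before the first ray is drawn.
It is maintained because a ray splits an angle and has the color of that angle on both sides.
In particular, the color of a ray is well defined even if it ends in an existing vertex.

By general position no ray ends in a point $x\in P$.
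Hence $x$ is incident only to its edge $s$ of $M$ and to its own ray, and it lies on two faces.
The half-edges of the ray have the same color while those of $s$ do not, so the color changes at $x$ in exactly one of these faces.

In that face, either the half-edge arriving at $x$ belongs to $s$ and has the color of $x$, or the half-edge leaving $x$ belongs to $s$ and has the other color.
In both cases the boundary changes from the color of $x$ to the opposite color.
So the changes along a face happen alternately at red and at blue points.
\end{proof}

Let $x,y\in P$ lie on a common face.
Each side of the face is contained in $\Gamma$ or in the line of an edge of~$M$, and such a line contains only two points of~$P$.
This has the following consequence.

\begin{observation}\label{obs:visible}
If $x,y\in P$ lie on a common face and $xy\notin M$, then the open segment $xy$ lies in the interior of that face.
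\end{observation}

\subsection{Short faces}\label{sec:short}

We call a face \emph{short} if it has exactly two switch-vertices and these are the endpoints of an edge of~$M$.
Any further point of $P$ on a short face is a \emph{third point} of the face.
Short faces are the only places where the matching of switch-vertices has to repeat an edge of~$M$, and a third point makes up for half of the loss.

\begin{lemma}\label{lem:short}
Suppose that a colored extension of $M$ has $\delta$ short faces, and that $\tau$ of them have no third point.
Then $\mu(M)\ge n-\delta$ and $\mu(M)\ge (n-\tau)/2$.
\end{lemma}
\begin{proof}
Consider a face that is not short.
Its $2m$ switch-vertices are in convex position and alternate in color, and an edge of $M$ between two of them joins consecutive ones.
We claim that they have a bichromatic perfect matching without an edge of~$M$ (compare~\cite{compatible}).
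For $m\le 1$ this holds because the face is not short.
For $m=2$, the two pairs of opposite sides of the quadrilateral cannot both contain an edge of $M$, as these two edges would share an endpoint.
For $m\ge3$, match two consecutive switch-vertices that are not joined in $M$, remove them, and apply induction.

By Lemma~\ref{lem:switch} and Observation~\ref{obs:visible}, the edges chosen in all these faces form a matching with $n-\delta$ edges that is disjoint from and compatible with~$M$.

Next, in each short face that has a third point, join one such point to the switch-vertex of the opposite color.
We now have a plane bichromatic graph with $n-\tau$ edges, again disjoint from and compatible with~$M$.
Each point lies on two faces and has at most one edge in each of them.
So the graph consists of paths and even cycles, and it is the union of two matchings.
The larger one has at least $(n-\tau)/2$ edges.
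\end{proof}

Thus, if $\mu(M)\le n/2$, then every colored extension of $M$ has at least $n/2$ short faces.
If $\mu(M)<n/2$, then every colored extension also has a short face without a third point.
The next lemma describes the surroundings of a blind point.

\begin{lemma}\label{lem:blind}
Let $rb$ be an edge of $M$ whose red endpoint $r$ is blind.
In every colored extension, one of the two faces at $r$ is short, with switch-vertices $r$ and $b$, and the other one has no switch-vertex.
Every third point of the short face is red and not blind.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:visible}, no blue point other than $b$ lies on a face at~$r$.
The face in which $r$ is a switch-vertex has equally many red and blue switch-vertices, so these are just $r$ and~$b$.
As $b$ is a switch-vertex of only one face, the other face at $r$ has no blue switch-vertex, and hence none at all.
A third point $t$ of the short face is red, and the segment $tb$ crosses no edge of~$M$, so $t$ is not blind.
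\end{proof}

A point is a third point of at most one face, namely of the one in which it is not a switch-vertex.
Lemma~\ref{lem:blind} therefore gives a plan for making half of the red points blind.
We arrange $k$ red points around one face without switch-vertices, and attach a short face to each of them.
We close each short face with a single additional edge, whose red endpoint is its only third point.

\subsection{A pinwheel of short faces}\label{sec:pinwheel}

Let $n\geq 6$ and $k=\lfloor n/2\rfloor\ge 3$.
We first describe a system of $n$ segments, each with a red and a blue end, in which an end may touch the relative interior of another segment; see Figure~\ref{fig:pinwheel}.

Let $Q$ be a strictly convex polygon with vertices $v_1,\dots,v_k$ in counterclockwise order, where indices are taken modulo~$k$.
Put $d_i=v_{i+1}-v_i$, and let $\ell_i$ be the line through $v_i$ and~$v_{i+1}$.
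Define the cones and half-lines
\[
K_i=\{v_i+\alpha d_{i-1}+\beta d_i:\ \alpha,\beta\ge0\},
\qquad
L_i=\{v_i+\alpha d_{i-1}:\ \alpha\ge 0\}.
\]
The cone $K_i$ is the intersection of the closed outer halfplane of $\ell_i$ with the closed inner halfplane of~$\ell_{i-1}$.
For a point outside $Q$ and on none of the lines, the indices $i$ for which it lies in the outer halfplane of $\ell_i$ form a nonempty proper cyclic interval.
Such a point thus lies in exactly one cone, the one given by the first index of the interval.
Hence $Q,K_1,\dots,K_k$ cover the plane and have disjoint interiors.
The half-line $L_i$ separates $K_{i-1}$ from $K_i$, and apart from $v_i$ its points belong to no other of these regions.

For a small $\eta>0$ we define
\[
c_i=v_i+d_{i-1},\qquad e_i=v_i+3d_i,\qquad f_i=e_i+\eta\,(e_i-c_i).
\]
Let $s_i$ be the segment with red end $v_i$ and blue end $e_i$, and let $w_i$ be the segment with red end $c_i$ and blue end~$f_i$.
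Let $T_i\subset K_i$ be the closed triangle $v_ic_ie_i$.

The points $v_{i-1},v_i,c_i,e_{i-1}$ appear on $s_{i-1}$ in this order, equally spaced.
In particular, $e_i$ lies on $L_{i+1}$ but not in~$T_{i+1}$.
We choose $\eta$ so small that, for every $i$, the part of $w_i$ beyond $e_i$ lies in the interior of $K_{i+1}$ and outside~$T_{i+1}$.
If $n$ is odd, we add one more segment, with a red and a blue end.
We place it in the interior of $K_1$, away from $T_1$ and from all other segments.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=1.15]
  \fill[black!22] (0,0) rectangle (1,1);
  \foreach \a in {0,90,180,270}{
    \begin{scope}[rotate around={\a:(0.5,0.5)}]
      \fill[black!8] (0,0)--(0,-1)--(3,0)--cycle;
    \end{scope}}
  \foreach \a in {0,90,180,270}{
    \begin{scope}[rotate around={\a:(0.5,0.5)}]
      \draw[thick] (0,0)--(3,0);
      \draw[thick] (0,-1)--(3.6,0.2);
    \end{scope}}
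  \foreach \a in {0,90,180,270}{
    \begin{scope}[rotate around={\a:(0.5,0.5)}]
      \fill[red] (0,0) circle (0.065);
      \fill[red] (0,-1) circle (0.065);
      \fill[blue] (2.94,-0.06) rectangle (3.06,0.06);
      \fill[blue] (3.54,0.14) rectangle (3.66,0.26);
    \end{scope}}
  \node at (0.5,0.5) {$Q$};
  \node at (0.9,-0.35) {$T_1$};
  \node at (-0.25,0) {$v_1$};
  \node at (0.25,-1.17) {$c_1$};
  \node at (3.05,-0.27) {$e_1$};
  \node at (3.9,0.2) {$f_1$};
  \node at (2.5,0.18) {$s_1$};
  \node at (1.8,-0.65) {$w_1$};
  \node at (-0.3,-2) {$e_4$};
\end{tikzpicture}
\caption{\small The system of segments for $k=4$, with red ends drawn as disks and blue ends as squares.
The face $Q$ has no switch-vertex and the four triangles are short faces.
Once the contacts are opened, the four red points at the corners of $Q$ are blind.}
\label{fig:pinwheel}
\end{figure}

The segment $s_i$ consists of a side of $Q$ and an initial piece of $L_{i+1}$, and the open segment $c_ie_i$ lies in the interior of~$K_i$.
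Together with the choice of $\eta$, this gives the following properties.

\begin{observation}\label{obs:frame}
\leavevmode
\begin{enumerate}
\item[(a)] The only points shared by two segments are the $v_i$, $c_i$, and $e_i$.
The ends $v_i$ and $c_i$ lie in the relative interior of $s_{i-1}$, and the end $e_i$ lies in the relative interior of~$w_i$.
\item[(b)] No blue end lies in $Q$.
The only blue end in $T_i$ is $e_i$, and the only blue end on $L_i$ is~$e_{i-1}$.
\end{enumerate}
\end{observation}

The colors are as planned.
Counterclockwise around $Q$, every segment is traversed towards its blue end, so $Q$ has no switch-vertex.
Counterclockwise around $T_i$, the sides $v_ic_i$ and $c_ie_i$ are blue and the side $e_iv_i$ is red.
So $T_i$ is short, with switch-vertices $v_i$ and $e_i$, and its third point is the red end~$c_i$.

\subsection{Opening the contacts}\label{sec:gaps}

It remains to make the segments disjoint without creating a line of sight from a corner of $Q$ to another blue end.
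The one delicate direction is along $s_{i-1}$, where the sight from $v_i$ to $e_{i-1}$ is obstructed only by the tip of~$w_i$.
For this reason the gap at $c_i$ has to be much smaller than the gap at~$v_i$.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
For a small $\varepsilon>0$ put
\[
r_i=v_i+\varepsilon d_i,\qquad b_i=e_i-\varepsilon d_i,\qquad p_i=c_i+\varepsilon^2(e_i-c_i).
\]
Replace $s_i$ by $r_ib_i$ and $w_i$ by $p_if_i$, where $r_i$ and $p_i$ are red and $b_i$ and $f_i$ are blue.
For odd $n$ the additional segment is left as it is.
By Observation~\ref{obs:frame}(a), the resulting $n$ segments are pairwise disjoint.

Fix an index $i$ and a blue point $x\ne b_i$.
We show that $r_ix$ crosses one of the $n$ segments if $\varepsilon$ is small enough.
Let $x_0$ be the blue end to which $x$ converges as $\varepsilon\to0$; then $x_0\neq e_i$.
Crossings are stable under small motions of the endpoints.
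It therefore suffices, whenever possible, to find a crossing between $v_ix_0$ and one of the original segments.

We use affine coordinates with origin $v_i$ and basis $d_{i-1},d_i$.
In these coordinates
\begin{gather*}
r_i=(0,\varepsilon),\qquad r_{i-1}=(-1+\varepsilon,0),\qquad b_{i-1}=(2-\varepsilon,0),\\
c_i=(1,0),\qquad e_i=(0,3),\qquad p_i=(1-\varepsilon^2,3\varepsilon^2).
\end{gather*}
The segment $w_i$ lies on the line $\alpha+\beta/3=1$, and the angle of $Q$ at $v_i$ is the quadrant $\alpha\le0\le\beta$.
Write $x_0=(\alpha_0,\beta_0)$.
Since $x_0\ne v_i$, one of the following four cases applies.

\smallskip
\noindent\emph{Case 1: $\beta_0<0$.}
The segment $r_ix$ passes through the line $\beta=0$ in a point that tends to the origin as $\varepsilon\to0$.
Hence it crosses $r_{i-1}b_{i-1}$.

\smallskip
\noindent\emph{Case 2: $\beta_0\ge0$ and $\alpha_0<0$.}
The segment $v_ix_0$ starts with a piece of positive length in $Q$, and it ends outside $Q$ by Observation~\ref{obs:frame}(b).
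Let $y$ be its last point in~$Q$.
There is a unique $j$ such that $y$ lies on the side $v_jv_{j+1}$ and $y\neq v_j$.
Then $y$ is in the relative interior of both $s_j$ and~$v_ix_0$.

We have $j\ne i$, because the first coordinate of $y$ is negative.
We also have $j\ne i-1$: if $y$ is on $\ell_{i-1}$, then $v_ix_0$ runs along the whole side $v_iv_{i-1}$, and so $y=v_{i-1}$.
By strict convexity of $Q$, the point $v_i$ is thus not on~$\ell_j$.
Hence $v_ix_0$ crosses~$s_j$.

\smallskip
\noindent\emph{Case 3: $\beta_0>0$ and $\alpha_0\ge0$.}
Now $x_0\in K_i$, and $x_0\notin T_i$ by Observation~\ref{obs:frame}(b).
So $\alpha_0+\beta_0/3>1$, and $v_ix_0$ passes through the side $c_ie_i$ of $T_i$ in a point different from~$c_i$.
Every such point, including $e_i$, is in the relative interior of~$w_i$.
Hence $v_ix_0$ crosses~$w_i$.

\smallskip
\noindent\emph{Case 4: $\beta_0=0$ and $\alpha_0>0$.}
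Now $x_0\in L_i$, so $x=b_{i-1}$ by Observation~\ref{obs:frame}(b).
The points of $r_ix$ are $(\lambda(2-\varepsilon),(1-\lambda)\varepsilon)$ for $0\le\lambda\le1$.
The line of $w_i$ is met at
\[
\lambda=\frac{3-\varepsilon}{6-4\varepsilon},
\]
which lies between $0$ and $2/3$ for $\varepsilon<1/9$.
The second coordinate of this point is therefore between $\varepsilon/3$ and~$\varepsilon$, and so between $3\varepsilon^2$ and~$3$.
Hence the point lies strictly between $p_i$ and $e_i$, and $r_ix$ crosses~$p_if_i$.

\smallskip
There are finitely many pairs $(i,x)$, so one value of $\varepsilon$ works for all of them.
Finally, move the $2n$ endpoints slightly into general position.
A sufficiently small motion keeps the $n$ segments disjoint and preserves all the crossings found above.
We obtain a $BR$-matching with $n$ edges in which the $k=\lfloor n/2\rfloor$ points $r_1,\dots,r_k$ are blind.
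\end{proof}

\end{document}
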